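# A short self-contained proof of the block diagonal Marcus–Spielman–Srivastava theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bownik extended the Marcus–Spielman–Srivastava theorem to block diagonal random matrices and deduced a selector form of Weaver's conjecture. We prove his theorem, with the same constants, from linear algebra and partial fractions. No part of the solution of the Kadison–Singer problem is assumed. The argument gives a stronger inequality in which blocks play no role.

## 1. Introduction

We write $\preceq$ and $\prec$ for the positive semidefinite and positive definite orders, and $\|\cdot\|$ for the operator norm. The following is [1, Theorem 2.1]. The case of equal $\epsilon_j$ is [1, Theorem 1.2].

**Theorem A (Bownik).** *Let $\epsilon_1,\dots,\epsilon_k>0$. Let $X_1,\dots,X_m$ be independent positive semidefinite random matrices, each taking finitely many values, with a common block diagonal form $X_i=X_i^{(1)}\oplus\dots\oplus X_i^{(k)}$. Suppose that $\sum_i\mathbb E X_i^{(j)}\preceq I$ for all $j$, and that $\operatorname{tr}X_i^{(j)}\le\epsilon_j$ almost surely for all $i,j$. Then, with positive probability,*
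$$\Big\|\sum_{i=1}^m X_i^{(j)}\Big\|\le 1+2\sqrt{\epsilon_1+\dots+\epsilon_k}+\epsilon_j\qquad\text{for all } j.$$

### Previous work

Suppose that $\sum_i\mathbb EX_i\preceq I$ and $\mathbb E\operatorname{tr}X_i\le\epsilon$. For rank one matrices, Marcus, Spielman and Srivastava [9] proved that $\|\sum_iX_i\|\le(1+\sqrt\epsilon)^2$ with positive probability. The extension to arbitrary rank was announced by Cohen [5] and proved by Brändén [3] and Bownik [2]. In the setting of Theorem A, it gives the last term $\epsilon_1+\dots+\epsilon_k$ instead of $\epsilon_j$.

The proof in [1] quotes the main ingredients of that theory. It then compares the largest root of a mixed characteristic polynomial with the largest root for one block. This comparison uses mixed discriminants, two polynomial identities, a perturbation lemma and an enlargement of the dimension. A second enlargement makes the traces constant.

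I know of no other proof of Theorem A. Recent work [11] still quotes the root comparison from [1]. The potential function methods of 2026, such as [6, 7], give discrepancy bounds for signings without interlacing polynomials. As far as I know, they have not given the bound of Theorem A for general distributions.

### What is new

We give a direct proof of the following stronger statement.

**Theorem B.** *Let $\epsilon>0$ and $c=1+2\sqrt\epsilon$. Let $X_1,\dots,X_m$ be independent positive semidefinite $n\times n$ random matrices, each taking finitely many values, with*
$$\sum_{i=1}^m\mathbb EX_i\preceq I\qquad\text{and}\qquad \mathbb E\operatorname{tr}X_i\le\epsilon\quad\text{for all }i.$$
*Then, with positive probability,*
$$\sum_{i=1}^m\frac{B_i}{c+\operatorname{tr}B_i}\prec I\qquad\text{for all matrices } B_1,\dots,B_m \text{ with } 0\preceq B_i\preceq X_i.\tag{1}$$

**Theorem B implies Theorem A.** Take $\epsilon=\epsilon_1+\dots+\epsilon_k$. Given $j$, let $B_i$ be $X_i$ with every block but the $j$th replaced by zero. Then $0\preceq B_i\preceq X_i$ and $\operatorname{tr}B_i\le\epsilon_j$. So (1) gives $\sum_iB_i\prec(c+\epsilon_j)I$. ∎

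The proof has two new ingredients.

- We replace the operator $1-\partial_A$ of [9, 3] by $c+\operatorname{tr}A-\partial_A$. This is still affine in $A$, and it keeps track of the traces.
- Once the outcome is chosen, we remove these operators one at a time. Removing the $i$th one lets us subtract $B_i/(c+\operatorname{tr}B_i)$ from the identity.

## 2. Three elementary lemmas

Throughout, $Y,Z$ denote Hermitian $n\times n$ matrices, and $A,B$ denote positive semidefinite ones. For a function $f$ of a complex matrix $W$, put $\partial_Af(W)=\frac{d}{ds}f(W+sA)\big|_{s=0}$. Define the commuting operators
$$L_A=c+\operatorname{tr}A-\partial_A .$$
Let $\mathcal P$ be the set of polynomials obtained from $\det$ by applying finitely many of them, including $\det$ itself. Each $p\in\mathcal P$ is real on Hermitian matrices, and is a positive multiple of $\det$ plus terms of lower degree. Put
$$\Omega(p)=\{Y:\ p(Z)>0\text{ for all }Z\succeq Y\},\qquad \Psi^p_B=\frac{\partial_Bp}{p}-\operatorname{tr}B .$$
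The set $\Omega(p)$ is closed upwards under $\preceq$, and $\Psi_B^p$ is linear in $B$. For the determinant,
$$\Omega(\det)=\{Y:Y\succ0\},\qquad \Psi^{\det}_B(Y)=\operatorname{tr}\big((Y^{-1}-I)B\big).\tag{2}$$
If $q=L_Ap$, then
$$q=(c-\Psi^p_A)\,p,\qquad \Psi^q_B=\Psi^p_B-\frac{\partial_A\Psi^p_B}{c-\Psi^p_A}.\tag{3}$$
The second identity is the logarithmic derivative of the first, since $\partial_B\Psi_A^p=\partial_A\Psi_B^p$.

Let $U=\{Y+\mathrm iZ:\ Z\succ0\}$.

**Lemma 1.** *Every $p\in\mathcal P$ is zero-free on $U$, and $\operatorname{Im}\Psi^p_A\le0$ on $U$ for every $A\succeq 0$.*

*Proof.* If $W\in U$, then $\operatorname{Im}(v^*Wv)>0$ for all $v\neq0$. So $\det$ is zero-free on $U$.

Suppose that $p$ is zero-free on $U$, and let $W\in U$. Since $W+sA\in U$ whenever $\operatorname{Im}s\ge0$, the roots $r_l$ of $s\mapsto p(W+sA)$ satisfy $\operatorname{Im}r_l<0$. Hence
$$\frac{\partial_Ap(W)}{p(W)}=-\sum_l\frac1{r_l}$$
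has negative imaginary part, or is $0$ if there are no roots. In both cases $\operatorname{Im}\Psi^p_A(W)\le0$ and $L_Ap(W)\ne0$. The lemma follows by induction. ∎

**Lemma 2.** *Let $f=u/p$, where $p\in\mathcal P$ and $u$ is a polynomial that is real on Hermitian matrices. Suppose that $\operatorname{Im}f\le0$ on $U$. If $Y\in\Omega(p)$ and $A\succeq0$, then $g(s)=f(Y+sA)$ has only negative real poles, and it is nonincreasing and convex on $[0,\infty)$.*

By Lemma 1, this applies to $f=\Psi_B^p$.

*Proof.* The function $g$ is rational with real coefficients. If $\operatorname{Im}s>0$, then $Y+sA$ lies in the closure of $U$. So $\operatorname{Im}g\le0$ on the upper half-plane, away from the poles.

Let $r$ be a pole with $\operatorname{Im}r\ge0$, with leading term $w(s-r)^{-\nu}$. Let $s$ run over a small circle about $r$, or over its upper half if $r$ is real. The leading term must stay in the closed lower half-plane. Its argument sweeps an angle $2\nu\pi$, or $\nu\pi$ if $r$ is real. Hence $r$ is real, $\nu=1$ and $w>0$. By conjugation, there are no poles in the lower half-plane either.

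The same argument on a large semicircle shows that the polynomial part of $g$ is $\alpha-\beta s$ with $\beta\ge0$. Thus
$$g(s)=\alpha-\beta s+\sum_l\frac{w_l}{s-r_l},\qquad w_l>0 .$$
All $r_l$ are negative, because $p(Y+sA)>0$ for $s\ge0$. So each term is nonincreasing and convex on $[0,\infty)$. ∎

**Lemma 3.** *Let $p\in\mathcal P$ and $A,B\succeq0$.*

*(a) $Y\in\Omega(L_Ap)$ if and only if $Y\in\Omega(p)$ and $\Psi^p_A(Y)<c$.*

*(b) If $Y\in\Omega(L_Ap)$, then $Y-A/(c+\operatorname{tr}A)\in\Omega(p)$.*

*(c) If $Y\in\Omega(p)$ and $Y\preceq I$, then $\Psi^p_B(Y)\ge0$.*

*Proof.* Write $q=L_Ap$.

(a) Suppose that $Y\in\Omega(p)$ and $\Psi_A^p(Y)<c$. For $Z\succeq Y$, Lemma 2 in the direction $Z-Y$ gives $\Psi^p_A(Z)<c$. So $q(Z)>0$ by (3).

Conversely, let $Y\in\Omega(q)$ and $Z\succeq Y$. By Lemma 1, the function $f=p/q=1/(c-\Psi^p_A)$ satisfies $\operatorname{Im}f\le0$ on $U$. By Lemma 2, $f(Z+sI)$ is nonincreasing for $s\ge0$. It tends to $1/(c+\operatorname{tr}A)$ as $s\to\infty$, because $p(Z+sI)$ has degree $n$ in $s$ and $\partial_Ap$ has smaller degree. So $f(Z)>0$, which gives both $p(Z)>0$ and $\Psi_A^p(Z)<c$.

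(b) Let $Z\succeq Y$ and $\varphi(s)=p(Z+sA)$. By (a), $Z\in\Omega(p)$ and $\Psi_A^p(Z)<c$. The roots $r_l$ of $\varphi$ are poles of $\varphi'(s)/\varphi(s)=\Psi^p_A(Z+sA)+\operatorname{tr}A$, so they are negative by Lemma 2. Therefore
$$\sum_l\frac1{|r_l|}=\frac{\varphi'(0)}{\varphi(0)}<c+\operatorname{tr}A .$$
So $\varphi$ has no root in $[-1/(c+\operatorname{tr}A),\,0]$. As $\varphi(0)>0$, we get $p\big(Z-A/(c+\operatorname{tr}A)\big)>0$.

(c) This holds for $\det$ by (2). Suppose it holds for $p$, and let $Y\in\Omega(q)$ with $Y\preceq I$. By (a), $Y\in\Omega(p)$ and $c-\Psi_A^p(Y)>0$. By Lemma 2, $\partial_A\Psi_B^p(Y)\le0$. So (3) gives $\Psi^q_B(Y)\ge\Psi^p_B(Y)\ge0$, and (c) follows by induction. ∎

## 3. Proof of Theorem B

Put $A_i=\mathbb EX_i$, $\sigma=\sqrt\epsilon$ and $h=1/(1+\sigma)$.

**Step 1: apply the operators of the means.** For $0\le i\le m$, let
$$p_i=L_{A_1}\cdots L_{A_i}\det,\qquad Y_i=h\,(\sigma I+A_1+\dots+A_i).$$
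We claim that
$$Y_i\in\Omega(p_i)\qquad\text{and}\qquad\Psi^{p_i}_B(Y_i)\le\frac{\operatorname{tr}B}{\sigma}\quad\text{for all }B\succeq0.\tag{4}$$
For $i=0$ this follows from (2), since $Y_0^{-1}-I=I/\sigma$.

Assume (4) for $i-1$. Write $p=p_{i-1}$ and $A=A_i$, so that $Y_i=Y_{i-1}+hA\in\Omega(p)$. By Lemma 2 and $\operatorname{tr}A\le\sigma^2$,
$$c-\Psi^p_A(Y_i)\ \ge\ c-\Psi^p_A(Y_{i-1})\ \ge\ c-\sigma\ =\ 1/h .$$
So $Y_i\in\Omega(p_i)$ by Lemma 3(a). The function $g(s)=\Psi^p_B(Y_{i-1}+sA)$ is nonincreasing and convex on $[0,\infty)$, so (3) gives
$$\Psi^{p_i}_B(Y_i)\le g(h)-h\,g'(h)\le g(0)\le\frac{\operatorname{tr}B}{\sigma}.$$
This proves (4). Since $Y_m\preceq I$, we conclude that
$$I\in\Omega(L_{A_1}\cdots L_{A_m}\det).$$

**Step 2: replace each mean by a value.** Suppose that $p\in\mathcal P$ and $I\in\Omega(L_{A_i}p)$. By Lemma 3(a) and linearity, $I\in\Omega(p)$ and
$$\mathbb E\,\Psi^p_{X_i}(I)=\Psi^p_{A_i}(I)<c .$$
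So $\Psi^p_{M_i}(I)<c$ for some $M_i$ with $\mathbb P(X_i=M_i)>0$. By Lemma 3(a) again, $I\in\Omega(L_{M_i}p)$.

The operators commute, so we can make this replacement for $i=1,\dots,m$ in turn. We obtain
$$I\in\Omega(L_{M_1}\cdots L_{M_m}\det).$$
By independence, the event that $X_i=M_i$ for all $i$ has positive probability. It remains to prove (1) on this event.

**Step 3: remove the operators.** Let $0\preceq B_i\preceq M_i$ be arbitrary, and put
$$q_i=L_{M_1}\cdots L_{M_i}\det,\qquad Z_i=I-\sum_{l>i}\frac{B_l}{c+\operatorname{tr}B_l}\ \preceq\ I .$$
We show by downward induction that $Z_i\in\Omega(q_i)$. Step 2 is the case $i=m$.

Suppose that $i\ge1$ and $Z_i\in\Omega(q_i)$, and write $p=q_{i-1}$. By Lemma 3(a) and (c), $Z_i\in\Omega(p)$ and
$$\Psi^p_{B_i}(Z_i)=\Psi^p_{M_i}(Z_i)-\Psi^p_{M_i-B_i}(Z_i)\le\Psi^p_{M_i}(Z_i)<c .$$
Hence $Z_i\in\Omega(L_{B_i}p)$ by Lemma 3(a), and $Z_{i-1}\in\Omega(p)$ by Lemma 3(b).

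Finally, $Z_0\in\Omega(\det)$ means that $Z_0\succ0$, which is (1). ∎

This completes the proofs of Theorems A and B.

## 4. Two consequences

First, the last term in Theorem A can be an operator norm instead of a trace.

**Corollary 4.** *For every outcome satisfying (1),*
$$\sum_iX_i(cI+X_i)^{-1}\prec I .\tag{5}$$
*In particular, $\|\sum_iX_i\|<1+2\sqrt\epsilon+\max_i\|X_i\|$. If the $X_i$ have a common block diagonal form, then*
$$\Big\|\sum_iX_i^{(j)}\Big\|<1+2\sqrt\epsilon+\max_i\|X_i^{(j)}\|\qquad\text{for all }j.$$

*Proof.* Fix $v\ne0$. For $X=X_i$, put
$$u=(cI+X)^{-1}v,\qquad a=u^*Xu,\qquad b=v^*X(cI+X)^{-1}v=ca+\|Xu\|^2 .$$
If $a=0$, then $b=0$ and we take $B_i=0$. Otherwise take $B_i=(Xu)(Xu)^*/a$. Then $B_i\preceq X$ by Cauchy–Schwarz, while $v^*B_iv=b^2/a$ and $c+\operatorname{tr}B_i=b/a$.

In both cases $v^*B_iv/(c+\operatorname{tr}B_i)=b$. Evaluating (1) at $v$ therefore gives (5) at $v$. The norm bounds follow from $X(cI+X)^{-1}\succeq X/(c+\|X\|)$, applied to the whole matrices or to their $j$th blocks. ∎

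Second, we recover the selector form of Weaver's conjecture. The case $\delta_j=\epsilon_j$, $\eta=\sum_j\epsilon_j$ of the next statement is [1, Theorem 3.3], and the reduction follows [1].

**Corollary 5.** *Let $T_i=\bigoplus_jT_i^{(j)}$ be countably many positive operators on a separable Hilbert space $\bigoplus_j\mathcal H_j$. Suppose that $\sum_iT_i\preceq I$, $\operatorname{tr}T_i\le\eta$ and $\|T_i^{(j)}\|\le\delta_j$, where $\eta>0$. Let $J_1,J_2,\dots$ be disjoint sets of indices, each with at least $r\ge1$ elements. Then there are $i_l\in J_l$ such that*
$$\Big\|\sum_lT^{(j)}_{i_l}\Big\|\le\frac1r+2\sqrt{\frac\eta r}+\delta_j\qquad\text{for all }j.$$

*Proof.* We may assume that $r$ is an integer and that each $J_l$ has exactly $r$ elements. Take finite rank block diagonal orthogonal projections $P_N$ increasing strongly to $I$. Let $F_N\subset\prod_lJ_l$ be the set of choices for which all blocks of $\sum_{l\le N}P_NT_{i_l}P_N$ obey the stated bounds.

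Choose $i_l\in J_l$ uniformly and independently for $l\le N$. Apply Theorem B and Corollary 4 to $X_l=rP_NT_{i_l}P_N$ with $\epsilon=r\eta$. This shows that $F_N$ is nonempty. The sets $F_N$ are closed and decreasing in the compact space $\prod_lJ_l$, so they have a common point. Letting $N\to\infty$ shows that this point is the required selector. ∎

## 5. Comparison and credit

The table shows what takes the place of each ingredient of the earlier proof.

| Ingredient in [1] | Here |
|---|---|
| Bound on the largest root (Theorem 2.8, quoted there) | Lemmas 1 and 2, Step 1 |
| Choice of an outcome by interlacing (Lemmas 2.3–2.5, quoted there) | Lemma 3(a), Step 2 |
| Root monotonicity and the higher rank norm bound (Lemmas 2.6 and 2.7, quoted there) | Lemma 3(b), Step 3 |
| Mixed discriminants, shift and product formulas, perturbation lemma, block comparison (Lemmas 2.10–2.13, Theorem 2.14) | Lemma 3(c), used once in Step 3 |
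| Enlarging the dimension to make the traces constant | Not needed |

Several ideas are borrowed, although everything used is proved above.

- Step 1 is the multivariate barrier argument of [9], adapted to $L_A$. Step 2 is their selection procedure, reduced to averaging one linear functional.
- The use of operators affine in the outcome to handle higher rank comes from [5, 3]. Brändén [3] writes them with directional derivatives, as we do.
- Lemma 1 is a standard type of stability statement; see [4] for stability with respect to cones.
- Lemma 2 is the classical partial fraction expansion of a rational Pick function. An elementary proof of barrier monotonicity and convexity appears in Tao's exposition [10].
- Lin and Zhou [8] use positive residues for a related purpose, to pass from roots of mixed determinantal polynomials to spectra by computing moments.

## References

1. M. Bownik, *Selector form of Weaver's conjecture and frame sparsification*, arXiv:2405.18235.
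2. M. Bownik, *On Akemann–Weaver conjecture*, Adv. Math.
3. P. Brändén, *Hyperbolic polynomials and the Kadison–Singer problem*, arXiv:1809.03255.
4. G. Codenotti, S. Gardoll and T. Theobald, *Combinatorics and preservation of conically stable polynomials*, arXiv:2206.10913.
5. M. B. Cohen, *Improved spectral sparsification and Kadison–Singer for sums of higher-rank matrices*, lecture, Banff International Research Station, 2016.
6. E. Ezeunala and H. Jiang, *Kadison–Singer in deterministic polynomial time*, arXiv:2609.17266.
7. A. Jadbabaie, A. Saberi and S. Sra, *Kadison–Singer partitions and Bilu–Linial graph signings in polynomial time*, arXiv:2609.23855.
8. F. Lin and H. Zhou, *Improved bounds for the Bilu–Linial conjecture via spectral recovery from mixed determinantal polynomials*, arXiv:2609.15715.
9. A. W. Marcus, D. A. Spielman and N. Srivastava, *Interlacing families II: Mixed characteristic polynomials and the Kadison–Singer problem*, Ann. of Math. 182 (2015), 327–350.
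10. T. Tao, *Real stable polynomials and the Kadison–Singer problem*, blog post, 2013.
11. Z. Xu and X. Zhang, *An improved upper bound for the Bilu–Linial conjecture via interlacing families*, arXiv:2606.28797.
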